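\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fG}{\mathsf G}
\newcommand{\fK}{\mathsf K}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\w}{\omega}
\newcommand{\q}{\vartheta}
\newcommand{\e}{\varepsilon}
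\newcommand{\scal}{\operatorname{scal}^{\rm Ch}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Angella--Pediconi theorems on cohomogeneity one Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Angella and Pediconi on special, second-Chern-Einstein and constant Chern-scalar curvature metrics on B\'erard-Bergery manifolds. Once the volume form is fixed, the constant Chern-scalar curvature equation is pointwise algebraic. We solve it, in all dimensions and in the compact and non-compact cases together, by inverting the polynomial $u-u^m$ near $u=1$. The other statements follow from one formula for $d\w$ and one for the first Chern-Ricci form.
\end{abstract}

\maketitle

\section{Introduction}

Many explicit special metrics live on bundles over a K\"ahler-Einstein base, where symmetry leaves only one independent variable. The Einstein metrics of Page \cite{page} and B\'erard-Bergery \cite{bb} are of this kind, and so are the K\"ahler-Einstein metrics of Calabi \cite{calabi} and of Koiso and Sakane \cite{ks}.

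For non-K\"ahler metrics, the Chern connection provides two natural equations: the second-Chern-Einstein equation \cite{gauduchon80} and the constant Chern-scalar curvature equation. On a compact manifold, the latter can be solved in every conformal class of non-positive Gauduchon degree \cite{acs}, see also the survey \cite{angella}. A counterexample in positive degree has recently been announced \cite{counter}. Koca and Lejmi \cite{kl} found solutions with positive constant on the Hirzebruch surfaces. Angella and Pediconi \cite{ap} then studied both equations on the B\'erard-Bergery manifolds of any complex dimension $m\geq2$.

These manifolds are built from a line bundle $L$ over an irreducible compact Hermitian symmetric space $P=\fG/\fK$, with $c_1(L)=-a\,c_1(P)$ and $a\neq0$. There are four types: the complement $L^\times$ of the zero section, or an annulus bundle in it ($i=1$); the bundle $L$ or its disc bundle $D$ ($i=2$); a compact quotient $L^\times/\bZ$ ($i=3$); and $\bP(L\oplus\cO)$ ($i=4$). The metrics considered are the $\fG$-invariant ones of \emph{submersion type}, see Definition \ref{def:bb}.

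This note reproves the four main theorems of \cite{ap}, which we label by the same letters. The first two describe the special metrics.

\begin{thmint}[see Propositions \ref{prop:lck} and \ref{prop:vaisman}]\label{thm:a}
Every submersion-type metric on a B\'erard-Bergery manifold is locally conformally K\"ahler. It is strictly so exactly when $i=3$. In that case it is Vaisman if and only if it is homogeneous.
\end{thmint}

\begin{thmint}[see Section \ref{sec:B}]\label{thm:b}
For a submersion-type metric, each of the following is equivalent to being K\"ahler: being balanced; being Gauduchon, if $i\in\{2,4\}$; being pluriclosed, if $m\geq3$ or $i\in\{2,4\}$.
\end{thmint}

The last equivalence appears in \cite{ap} without restriction, but it is false in the excluded cases: the standard metric of the Hopf surface is pluriclosed. The other two theorems concern the curvature equations.

\begin{thmint}[see Propositions \ref{prop:hom}, \ref{prop:CE2} and \ref{prop:CE4}]\label{thm:c}
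\leavevmode
\begin{itemize}
\item[a)] The manifolds $L^\times$ and $L^\times/\bZ$ carry homogeneous second-Chern-Einstein metrics.
\item[b)] The disc bundle $D$ carries a complete, non-K\"ahler, second-Chern-Einstein metric of submersion type. The whole bundle $L$ carries one if and only if $-\frac1m\leq a\leq1$.
\item[c)] No submersion-type metric on $\bP(L\oplus\cO)$ is second-Chern-Einstein.
\end{itemize}
\end{thmint}

The manifolds $D$ and $L$ are equivariantly diffeomorphic, and \cite{ap} does not distinguish between them, see Remark \ref{rem:dictionary}. So (b) contains the existence statement of \cite{ap}, and it also determines the complex structures for which that statement holds.

\begin{thmint}[see Proposition \ref{prop:hom}, Theorem \ref{thm:csc} and Proposition \ref{prop:flat}]\label{thm:d}
There is a complete, non-K\"ahler, submersion-type metric of constant Chern-scalar curvature $c$
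\begin{itemize}
\item[a)] on $L^\times$, on $L^\times/\bZ$ and on $\bP(L\oplus\cO)$, for every $c>0$;
\item[b)] on $L$ for every $c\leq0$, and on $D$ for every $c<0$.
\end{itemize}
\end{thmint}

The only earlier proofs we know are those of \cite{ap} and, for the Hirzebruch surfaces, of \cite{kl}. They begin by computing the Chern connection and its curvature in a frame. For Theorem \ref{thm:d}, an ansatz then gives a third-order equation, which is integrated separately for $m=2$, $m=3$ and $m>3$. In the compact case, a shooting argument matches four boundary conditions.

Here no connection is computed, and the only curvature we compute is $-\I\p\pb\log\det\w$. This form sees only the volume form of $\w$. We therefore rescale the base and the fibre against each other so as to preserve the volume, and the Chern-scalar curvature then involves \emph{no derivative} of the scaling function. No boundary value problem remains, and smoothness and completeness are inherited from the initial metric.

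Several ingredients are borrowed. The holomorphic coordinate and the K\"ahler-Einstein metrics of Section \ref{sec:CE} come from Calabi's ansatz \cite{calabi}, see also \cite{hs}. The integral in Proposition \ref{prop:CE4} is the Futaki-type obstruction of \cite{ks}. The conformal invariance of the second-Chern-Einstein condition is due to Gauduchon \cite{gauduchon80}. It is used in \cite{ap} to prove Theorem \ref{thm:c}(c), and we use it for (a) and (b) too; for the link with Ricci-flat cones in (a), compare \cite[Section 3]{bo}. Our rescaling is a pointwise version of the canonical variation of a submersion \cite[Chapter 9]{besse}. Weighting the directions of a Hermitian metric to control the sign of a trace is also a familiar device in the study of partially positive line bundles, see \emph{e.g.} \cite{yang}.

\smallskip
Section \ref{sec:prel} fixes the notation, and Section \ref{sec:bb} describes the manifolds and proves the two basic formulas. Theorems \ref{thm:a} and \ref{thm:b} are proved in Section \ref{sec:special}, and Theorems \ref{thm:c} and \ref{thm:d} in Section \ref{sec:curv}.

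\section{Preliminaries}\label{sec:prel}

\subsection{Special Hermitian metrics}

Let $M$ be a connected complex manifold of dimension $m\geq2$. We identify a Hermitian metric with its fundamental form $\w$. Its \emph{Lee form} $\q$ is defined by $d\w^{m-1}=\q\wedge\w^{m-1}$. The metric is \emph{balanced} if $\q=0$ and \emph{pluriclosed} if $\p\pb\w=0$. It is \emph{Gauduchon} if $\p\pb\w^{m-1}=0$, or equivalently $d^*\q=0$ \cite{gauduchon84}.

The metric is \emph{locally conformally K\"ahler} if $(m-1)d\w=\q\wedge\w$ and $d\q=0$. If in addition $\q=(m-1)d\phi$, then $e^{-\phi}\w$ is K\"ahler. If instead $\q$ is not exact, then $\w$ is \emph{strictly} locally conformally K\"ahler, and such a metric is \emph{Vaisman} when $\q$ is Levi-Civita parallel. We call $\w$ \emph{homogeneous} if its holomorphic isometries act transitively.

\subsection{The Chern curvature}

The first Chern-Ricci form and the Chern-scalar curvature are
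\[
\rho(\w)=-\I\p\pb\log\det(\w_{j\bar k}),\qquad \scal(\w)=2\tr_\w\rho(\w),
\]
where $\tr_\w\w=m$. Let $\Theta$ be the Chern curvature of $T^{1,0}M$. The metric is \emph{second-Chern-Einstein} if $\tr_\w(\I\Theta)=\lambda\,\mathrm{Id}$ for some function $\lambda$. We use two standard facts.
\begin{itemize}
\item[(E1)] The condition is conformally invariant. Indeed, passing to $e^\phi\w$ changes $\Theta$ into $\Theta-\p\pb\phi\otimes\mathrm{Id}$ and multiplies the trace by $e^{-\phi}$.
\item[(E2)] For a K\"ahler metric the condition reads $\rho(\w)=\lambda\w$. Then $d\lambda\wedge\w=0$, so $\lambda$ is constant and $\w$ is K\"ahler-Einstein.
\end{itemize}

\section{B\'erard-Bergery manifolds in a holomorphic coordinate}\label{sec:bb}

\subsection{The manifolds and their metrics}

Let $P=\fG/\fK$ be an irreducible Hermitian symmetric space of compact type and complex dimension $m-1$, with $\fG$ compact and simply connected. Let $\eta$ be its invariant K\"ahler form with $\rho(\eta)=\eta$, and write $\eta$ also for its pull-backs. Write $c_1(P)=p\alpha$ with $p>0$ and $\alpha$ indivisible. For an integer $n\geq1$, let $L$ be the homogeneous holomorphic line bundle with
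\[
c_1(L)=-a\,c_1(P),\qquad a=\pm n/p .
\]
Both signs are allowed. Let $\sigma:L\to[0,\infty)$ be the squared norm of an invariant fibre metric, whose curvature is a multiple of $\eta$ by invariance. On $L^\times=\{\sigma>0\}$ put
\[
t:=\log\sigma,\qquad \xi:=\I\p t\wedge\pb t .
\]
Then
\begin{equation}\label{eq:structure}
\I\p\pb t=a\eta,\qquad d\xi=-a\,dt\wedge\eta,\qquad \p t\wedge\xi=\pb t\wedge\xi=0 .
\end{equation}
A prime always denotes $d/dt=\sigma\,d/d\sigma$.

\begin{definition}\label{def:bb}
A \emph{B\'erard-Bergery manifold} $M$ of type $i$ is one of the following:
\begin{itemize}
\item[1)] $\{t\in I\}\subset L^\times$, for an open interval $I\subset\bR$;
\item[2)] $L$, or the disc bundle $D=\{\sigma<1\}$;
\item[3)] the quotient $L^\times/\bZ$ by a real dilation of the fibres, so that $t\in\bR/\ell\bZ$ for some $\ell>0$;
\item[4)] $\bP(L\oplus\cO)=\{0\leq\sigma\leq\infty\}$.
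\end{itemize}
A Hermitian metric on $M$ is of \emph{submersion type} if, where $0<\sigma<\infty$, it has the form
\begin{equation}\label{eq:metric}
\w=A(t)\,\eta+B(t)\,\xi,\qquad A,B>0 .
\end{equation}
\end{definition}

Take local holomorphic coordinates $z$ on $P$ and a fibre coordinate $w$, so that $\sigma=|w|^2e^{\varphi(z)}$. Then
\begin{equation}\label{eq:local}
\sigma\xi=e^\varphi\,\I(dw+w\,\p\varphi)\wedge\overline{(dw+w\,\p\varphi)} .
\end{equation}
Hence \eqref{eq:metric} extends to a metric across the zero section if and only if $A$ and $B/\sigma$ extend to smooth positive functions. Replacing $L$ by its dual, the condition at the infinity section is the same for $A$ and $\sigma B$. Set
\[
v:=\log(A^{m-1}B).
\]
Thus $v-t$ is smooth near the zero section, and $v+t$ near the infinity section. The radial vector field $\p/\p t$ extends by zero to both sections. So, whenever the corresponding section belongs to $M$,
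\begin{equation}\label{eq:limits}
A\to A_\pm>0,\qquad A'\to0,\qquad B\to0,\qquad v'\to\mp1\qquad\text{as }t\to\pm\infty .
\end{equation}

The Riemannian metric of \eqref{eq:metric} is $\frac B2dt^2+2B\beta^2+Ag_P$, where $\beta$ is the connection form of the unit circle bundle $\Sigma\subset L$ and $g_P$ is the metric of $\eta$. The level sets of $\sigma$ are compact. Therefore a metric on $\{\sigma<R\}$, with $R\leq\infty$, is complete if and only if
\begin{equation}\label{eq:complete}
\int^{\log R}\sqrt B\,dt=\infty .
\end{equation}

\begin{remark}\label{rem:dictionary}
In \cite{ap}, the metrics on $M_{(i,n)}(\fG,\fK)$ are written as $dr^2+f(r)^2\beta^2+\frac{1}{2m}h(r)^2g_P$. The complex structure lifts that of $P$ horizontally and sends $f\,\p/\p r$ to the generator of the circle action. Put
\[
dt=2\,dr/f,\qquad A=h^2/2m,\qquad B=f^2/2 .
\]
Then $(x,r)\mapsto e^{t(r)/2}x$, for $x\in\Sigma$, is a holomorphic isometry onto the regular part of one of our models. It extends over a singular orbit $r=0$, because there $f=r+O(r^3)$ is odd, so that $e^{t/2}/r$ is smooth, even and positive. Conversely, a complete metric \eqref{eq:metric} gives such a pair $(f,h)$. In \cite{ap}, a homothety is also used to normalize the length of a compact orbit space.

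Note that the complex structure depends on $f$. For $i=2$ one obtains $L$ if $\int^\infty dr/f=\infty$, and $D$ otherwise. For $i=1$, the examples of \cite{ap} proving Theorems \ref{thm:c} and \ref{thm:d} have constant $f$ and live on $L^\times$. Finally, the formulas of \cite{ap} correspond to $a=-n/p$, while the bundles $\cO(-n)$ named there have $a=n/p$. This is why we treat both signs.
\end{remark}

\subsection{Torsion and curvature}

\begin{prop}\label{prop:formulas}
Let $\w$ be as in \eqref{eq:metric}, and put $\mu:=(A'-aB)/A$. Then
\begin{align}
d\w&=\mu\,dt\wedge\w, \label{eq:dw}\\
\rho(\w)&=(1-av')\,\eta-v''\,\xi . \label{eq:rho}
\end{align}
In particular $\q=(m-1)\mu\,dt$, the metric is K\"ahler if and only if $A'=aB$, and
\begin{equation}\label{eq:scal}
\scal(\w)=s_H+s_V,\qquad s_H:=2(m-1)\frac{1-av'}{A},\qquad s_V:=-\frac{2v''}{B}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:structure}, $d\w=(A'-aB)\,dt\wedge\eta$ and $dt\wedge\w=A\,dt\wedge\eta$. This gives \eqref{eq:dw}. By \eqref{eq:local},
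\[
\w^m=m\,e^v\,\eta^{m-1}\wedge\xi=m\,e^v|w|^{-2}\,\eta^{m-1}\wedge\I dw\wedge d\bar w .
\]
Hence $\rho(\w)=\rho(\eta)-\I\p\pb v=\eta-av'\eta-v''\xi$.
\end{proof}

\section{Special Hermitian metrics}\label{sec:special}

In this section, $\w$ is a submersion-type metric on a B\'erard-Bergery manifold $M$.

\subsection{Proof of Theorem \ref{thm:a}}

\begin{prop}\label{prop:lck}
The metric $\w$ is locally conformally K\"ahler. If $i=3$, it is strictly so. If $i\neq3$, it is conformal to a K\"ahler metric of submersion type.
\end{prop}

\begin{proof}
By \eqref{eq:dw}, the identities $(m-1)d\w=\q\wedge\w$ and $d\q=0$ hold on a dense set, hence on $M$. If $i=3$, then
\[
\int_0^\ell\mu\,dt=-a\int_0^\ell\frac BA\,dt\neq0,
\]
so $\q$ is not exact. If $i=1$, then $\mu\,dt$ is exact. If $i\in\{2,4\}$, then $M$ is simply connected. So $\q=(m-1)d\phi$ for $i\neq3$. As $d\phi=\mu\,dt$, the function $\phi$ depends only on $t$, and the K\"ahler metric $e^{-\phi}\w$ is of submersion type.
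\end{proof}

Equations \eqref{eq:dw} and \eqref{eq:structure} give $\pb\w^k=k\mu A^k\,\pb t\wedge\eta^k$, and therefore
\begin{equation}\label{eq:ddbar}
\I\p\pb\w^k=k(\mu A^k)'\,\xi\wedge\eta^k+ka\mu A^k\,\eta^{k+1}.
\end{equation}
Since $\eta^m=0$, the case $k=m-1$ shows that
\begin{equation}\label{eq:gauduchon}
\w\text{ is Gauduchon}\iff\mu A^{m-1}\text{ is constant}.
\end{equation}

\begin{prop}\label{prop:vaisman}
For $i=3$, the following are equivalent: $\w$ is Vaisman; $\w$ is homogeneous; $A$ and $B$ are constant.
\end{prop}

\begin{proof}
Suppose that $A$ and $B$ are constant. Then $\w$ is preserved by $\fG$ and by the dilations, which together act transitively. Moreover, $M$ is a Riemannian product $\Sigma\times S^1$ and $\q$ is a constant multiple of $dt$. So $\w$ is homogeneous and Vaisman.

Suppose now that $\w$ is Vaisman or homogeneous. In both cases $|\q|$ and $d^*\q$ are constant, and $d^*\q=0$ because its integral vanishes. Thus $\mu A^{m-1}=c_1$ and $\mu^2/B=c_2$ are constant, and they are non-zero because $\q\not\equiv0$. It follows that $B=c_1^2c_2^{-1}A^{2-2m}$ and
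\[
A'=\mu A+aB=c_1A^{2-m}+ac_1^2c_2^{-1}A^{2-2m}.
\]
The periodic function $A$ has a critical point. By uniqueness for this autonomous equation, $A$ is constant, and then so is $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:b}}\label{sec:B}

A K\"ahler metric has all three properties, so it suffices to show that each of them forces $\mu=0$. For a balanced metric this follows from $\q=(m-1)\mu\,dt$.

Let $\w$ be Gauduchon and $i\in\{2,4\}$. By \eqref{eq:limits}, $\mu A^{m-1}\to0$ as $t\to-\infty$, so $\mu=0$ by \eqref{eq:gauduchon}.

Let $\w$ be pluriclosed. If $m\geq3$, then $\xi\wedge\eta$ and $\eta^2$ are pointwise linearly independent, and \eqref{eq:ddbar} with $k=1$ gives $\mu=0$. If $m=2$ and $i\in\{2,4\}$, then $\w$ is Gauduchon and the previous case applies. \qed

\begin{remark}
If $m=2$ and $i\in\{1,3\}$, then any constants $A,B>0$ give a metric that is pluriclosed by \eqref{eq:gauduchon} and has $\mu=-aB/A\neq0$. The restriction in Theorem \ref{thm:b} is therefore necessary.
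\end{remark}

\section{Second-Chern-Einstein and constant Chern-scalar curvature metrics}\label{sec:curv}

\subsection{Proof of Theorem \ref{thm:c}}\label{sec:CE}

By (E1), (E2) and Proposition \ref{prop:lck}, we need only study K\"ahler-Einstein metrics. By Proposition \ref{prop:formulas}, $\w$ is K\"ahler-Einstein with constant $\lambda$ if and only if
\begin{equation}\label{eq:KE}
A'=aB,\qquad 1-av'=\lambda A .
\end{equation}
The remaining component $-v''=\lambda B$ follows from these by differentiation. Given the first equation, multiplication by $ae^v=A^{m-1}A'\neq0$ turns the second into
\begin{equation}\label{eq:KE2}
a^2(A^{m-1}B)'=(1-\lambda A)A^{m-1}A' .
\end{equation}

\begin{prop}\label{prop:hom}
On $L^\times$ and on $L^\times/\bZ$, the metric $\w_0=\eta+\frac1{ma^2}\xi$ is homogeneous, complete, non-K\"ahler and second-Chern-Einstein, with $\scal(\w_0)=2(m-1)$.
\end{prop}

\begin{proof}
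The metric $e^{t/(ma)}\w_0$ on $L^\times$ has $A'=aB$ and $v'=1/a$, so it solves \eqref{eq:KE} with $\lambda=0$. By (E1), $\w_0$ is second-Chern-Einstein. It is invariant under $\fG$ and the dilations, hence homogeneous and complete. The other claims follow from Proposition \ref{prop:formulas}.
\end{proof}

\begin{prop}\label{prop:CE2}
There is a complete, non-K\"ahler, second-Chern-Einstein metric of submersion type on $D$, and also on $L$ if $-\frac1m\leq a\leq1$. For the other values of $a$, no submersion-type metric on $L$ is second-Chern-Einstein.
\end{prop}

\begin{proof}
Consider a K\"ahler metric \eqref{eq:metric} on $\{\sigma<R\}$, scaled so that $A=1$ on the zero section. If it is Einstein, then $\lambda=1-a$ by \eqref{eq:limits} and \eqref{eq:KE}. Integrating \eqref{eq:KE2} from $t=-\infty$, we see that it is Einstein if and only if
\begin{equation}\label{eq:psi}
A'=\psi(A),\qquad\text{where}\quad \psi(x):=\frac{F(x)}{a\,x^{m-1}},\quad F(x):=\int_1^x\big(1-(1-a)y\big)y^{m-1}dy .
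\end{equation}

\emph{Existence.} Let $U\subset(0,\infty)$ be the largest open interval around $1$ in which $1$ is the only zero of $\psi$. Since $\psi(x)=(x-1)+O((x-1)^2)$, the function
\[
S(x):=\frac{x-1}{a}\,\exp\int_1^x\Big(\frac1{\psi(y)}-\frac1{y-1}\Big)dy
\]
is smooth on $U$. Its derivative $S_x=S/\psi$ has everywhere the sign of $a$. For $0\leq\sigma<R_0:=\sup S$, put $A:=S^{-1}(\sigma)$ and $B:=A'/a$. Then $A'=\psi(A)$, and both $A$ and $B/\sigma=1/(aS_x(A))$ are smooth and positive. This defines a K\"ahler-Einstein metric $\w$ on $\{\sigma<R_0\}$.

Fix $0<R\leq R_0$. Choose a non-constant smooth function $\chi$ of $\sigma\in[0,R)$ that grows so fast that $e^\chi B$ satisfies \eqref{eq:complete}. Then $e^\chi\w$ is complete on $\{\sigma<R\}$. It is second-Chern-Einstein by (E1), and it is non-K\"ahler because $d\chi\wedge\w\not\equiv0$. For finite $R$, a dilation identifies $\{\sigma<R\}$ with $D$. If $R_0=\infty$, we may also take $R=\infty$ and obtain a metric on $L$.

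\emph{The range of $a$.} Let $b$ be the endpoint of $U$ on the side where $a(x-1)>0$. Then $R_0=\infty$ if and only if $\int^b dx/\psi$ diverges. This divergence is also necessary for $L$ to carry a submersion-type second-Chern-Einstein metric. Indeed, the conformal K\"ahler metric solves \eqref{eq:psi} for all $t\in\bR$ with $\psi(A)=aB\neq0$, so $A$ stays between $1$ and $b$ and $dt=dA/\psi(A)$. Now
\[
F(x)=\frac{x^m}{m}-\frac{(1-a)x^{m+1}}{m+1}-\frac{1+ma}{m(m+1)}
\]
is positive between $1$ and $b$, and there are three cases.
\begin{itemize}
\item If $0<a<1$, then $F(x)<0$ for large $x$. If $-\frac1m<a<0$, then $F(0)<0$. In both cases $b\in(0,\infty)$ is a zero of $\psi$, and the integral diverges.
\item If $a=1$, then $b=\infty$ and $\psi\sim x/m$. If $a=-\frac1m$, then $b=0$ and $\psi=x(x-1)$. The integral diverges.
\item If $a>1$, then $F$ is increasing, $b=\infty$ and $1/\psi=O(x^{-2})$. If $a<-\frac1m$, then on $[0,1]$ the function $F$ first increases from $F(0)>0$ and then decreases to $0$, so $b=0$ and $1/\psi$ is bounded near $0$. The integral converges. \qedhere
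\end{itemize}
\end{proof}

\begin{prop}\label{prop:CE4}
No submersion-type metric on $\bP(L\oplus\cO)$ is second-Chern-Einstein.
\end{prop}

\begin{proof}
Otherwise, the conformal K\"ahler metric solves \eqref{eq:KE}. By \eqref{eq:limits}, $1-\lambda A_\pm=\mp a$. Hence $\lambda\neq0$, $A_+\neq A_-$, and $x_0:=1/\lambda$ is the midpoint of $A_-$ and $A_+$. Since $B\to0$ at both ends, integrating \eqref{eq:KE2} over $\bR$ gives
\[
0=\int_{A_-}^{A_+}(x-x_0)\,x^{m-1}dx=\int_{A_-}^{A_+}(x-x_0)\big(x^{m-1}-x_0^{m-1}\big)dx .
\]
The last integrand is positive for $x\neq x_0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:d}}

By scaling the metric, it suffices to obtain one constant of each required sign. Proposition \ref{prop:hom} settles $L^\times$ and $L^\times/\bZ$. For the other manifolds we use the splitting $\scal=s_H+s_V$ in \eqref{eq:scal}.

\begin{lemma}\label{lem:key}
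Let $\w=A\eta+B\xi$ be a submersion-type metric on $M$ such that $s_V$ is a non-zero constant and $s_H$ is bounded. For every small $\e>0$ there is a smooth invariant function $u:M\to(\frac12,2)$ such that
\[
\tilde\w=\tilde A\eta+\tilde B\xi,\qquad \tilde A:=\e^{-1}uA,\quad \tilde B:=u^{1-m}B,
\]
is a metric on $M$ with $\scal(\tilde\w)=s_V$. If $\w$ is complete, so is $\tilde\w$.
\end{lemma}

\begin{proof}
For any smooth invariant $u:M\to(\frac12,2)$, the form $\tilde\w$ satisfies the extension conditions following \eqref{eq:local}, and it is uniformly equivalent to $\w$. Moreover $\tilde A^{m-1}\tilde B=\e^{1-m}A^{m-1}B$, so $v'$ and $v''$ do not change. By \eqref{eq:scal},
\[
\scal(\tilde\w)=\e\,u^{-1}s_H+u^{m-1}s_V .
\]
This equals $s_V$ if and only if
\[
u-u^m=\e\,s_H/s_V .
\]
The polynomial $u-u^m$ vanishes at $u=1$ with derivative $1-m<0$. It therefore has a smooth local inverse $Y:(-\delta,\delta)\to(\frac12,2)$ with negative derivative. The function $s_H=\scal(\w)-s_V$ is smooth and bounded on $M$. So for small $\e$ we can take $u:=Y(\e s_H/s_V)$.
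\end{proof}

\begin{theorem}\label{thm:csc}
There are complete, non-K\"ahler, submersion-type metrics whose Chern-scalar curvature is a positive constant on $\bP(L\oplus\cO)$, and a negative constant on $L$ and on $D$.
\end{theorem}

\begin{proof}
Start from the following metrics, whose fibres are round, flat and hyperbolic, respectively:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c}
M & A & B & v' & v'' & s_V\\ \hline
\bP(L\oplus\cO) & 1 & \sigma(1+\sigma)^{-2} & \frac{1-\sigma}{1+\sigma} & -2B & 4\\
L & e^\sigma & \sigma & 1+(m-1)\sigma & (m-1)B & -2(m-1)\\
D & (1-\sigma)^{-2} & \sigma(1-\sigma)^{-2} & 1+\frac{2m\sigma}{1-\sigma} & 2mB & -4m
\end{array}
\]
They are smooth by \eqref{eq:local}, and complete by compactness or by \eqref{eq:complete}. In each row $1/A$ and $v'/A$ are bounded, hence so is $s_H$. Lemma \ref{lem:key} gives a complete metric $\tilde\w$ with $\scal(\tilde\w)=s_V$.

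It remains to exclude the K\"ahler condition $\tilde A'=a\tilde B$. In the first row $s_H'=4(m-1)aB$. Since $Y$ has negative derivative, $\tilde A'=\e^{-1}u'$ has the sign of $-a$, so the condition fails. In the other two rows it would give $\tilde A=O\big(1+\int_{-\infty}^tB\,dt\big)$. This integral equals $\sigma$ on $L$ and $\sigma/(1-\sigma)$ on $D$, whereas $\tilde A\geq A/(2\e)$ grows faster.
\end{proof}

This already proves \cite[Theorem D]{ap}. The value $c=0$, which is also considered in \cite[Section 5]{ap}, is attained by an explicit metric.

\begin{prop}\label{prop:flat}
The functions
\[
A=\exp\Big(\frac{1-a}{ma}\int_0^\sigma\frac{1-e^{-ax}}{x}\,dx\Big),\qquad B=\frac{\sigma A}{m-1}
\]
define a complete non-K\"ahler metric on $L$ with $\scal=0$.
\end{prop}

\begin{proof}
Both $A$ and $B/\sigma$ are smooth and positive. Up to a constant, $v=t+m\log A$, so
\[
v'=e^{-a\sigma}+\frac{1-e^{-a\sigma}}a>0,\qquad 1-av'=(1-a)e^{-a\sigma},\qquad v''=(1-a)\sigma e^{-a\sigma}.
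\]
Hence $s_H+s_V=0$. The function $B^m=e^v\big(\frac{\sigma}{m-1}\big)^{m-1}$ is increasing, so \eqref{eq:complete} holds. Finally, $\mu=\frac{1-a}{ma}(1-e^{-a\sigma})-\frac{a\sigma}{m-1}$ is not identically zero, because $1$, $\sigma$ and $e^{-a\sigma}$ are linearly independent.
\end{proof}

The proof of Theorem \ref{thm:d} is complete.

\begin{example}
On the $n$-th Hirzebruch surface, $m=2$ and $a=n/2$, and the equation for $u$ is quadratic. For $0<\e<\frac1{n+2}$, the metric
\[
\frac u\e\,\eta+\frac{\sigma}{u\,(1+\sigma)^2}\,\xi,\qquad
u=\frac12+\frac12\sqrt{1-\e\Big(2-n\,\frac{1-\sigma}{1+\sigma}\Big)},
\]
has Chern-scalar curvature $4$. This gives the existence statement of \cite[Theorem 1]{kl} in closed form.
\end{example}

\begin{remark}
The metrics constructed in \cite[Section 5]{ap} for $i=2$ have radial length $\int_1^\infty dx/\sqrt{q(x)}$ for an explicit profile $q$. This profile grows like $x^{m+1}$ in the second-Chern-Einstein case with $mn>p$, and like $x^{m-1}$ in the constant Chern-scalar curvature case with $m>3$. In these ranges the length is finite, so those metrics are not complete. Proposition \ref{prop:CE2}, Theorem \ref{thm:csc} and Proposition \ref{prop:flat} supply complete ones.
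\end{remark}

\end{document}
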